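\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}
\def\g{{\mathfrak g}}
\def\t{{\mathfrak t}}
\def\s{{\mathfrak s}}
\def\m{{\mathfrak m}}
\def\R{{\mathbb R}}
\def\cH{{\mathcal H}}
\def\eps{\varepsilon}
\def\tDH{\operatorname{DH}}
\def\Sym{\operatorname{Sym}}
\def\supp{\operatorname{supp}}
\def\sgn{\operatorname{sgn}}
\def\pr{\operatorname{pr}}
\def\eu{\operatorname{eu}}
\def\sm{\smallsetminus}

\begin{document}
\title{Localization with varying polarization on topological $G$-spaces}
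\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Harada--Karshon localization formula for twisted Duistermaat--Heckman distributions with no regularity hypothesis on the localizing set, for continuous taming maps on arbitrary locally compact $G$-spaces, and under a weaker condition at infinity. A local contribution sees the equivariant $2$-form and the twisting class only through their restrictions to the localizing set in \v Cech cohomology. For compact pieces of the localizing set, however singular, we compute it explicitly. This answers a question of Harada and Karshon about spaces that are not manifolds. We illustrate the result with non-simple polytopes, and show by examples that neither \v Cech cohomology nor the separation of the pieces can be given up.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

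The main results of this paper are a localization formula, Theorem~\ref{main}, and a computation of its terms, Theorem~\ref{explicit}. We start with the formulas that they extend.

The formula of Duistermaat and Heckman \cite{DH}, its cohomological form \cite{AB,BV}, and its inverse Fourier transform \cite{GLS} localize to the fixed points of a torus. The nonabelian formulas of Witten \cite{Wi}, Paradan \cite{P1,P2} and Woodward \cite{Wo} localize to the critical set of the norm-square of the momentum map; see also \cite{JK}. Harada and Karshon \cite{HK} unified the two kinds, using the noncompact cobordisms of \cite{GGK}. They take an oriented Hamiltonian $G$-manifold $(M,\omega,\Phi)$, with $\omega$ possibly degenerate, and a smooth bounded equivariant map $v\colon M\to\g$ such that $\langle\Phi,v\rangle$ is proper and bounded below. Their Theorems~4.24 and~5.20 write the Duistermaat--Heckman distribution, twisted by $A\in H_G^*(M)$, as a sum over the components $Z_i$ of the set $Z=\{x\mid v(x)\in\g_x\}$. They assume that each $Z_i$ has arbitrarily small neighbourhoods with smooth equivariant weak deformation retractions onto $Z_i$. Under this assumption they show that the $i$th term depends on $\omega+\Phi$ and $A$ only through their restrictions to $Z_i$. They also ask for a version on $G$-spaces that are not manifolds.

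Zimhony \cite{Zi} verified the retraction hypothesis for the norm-square on a symplectic manifold, as conjectured in \cite[Remark~4.23]{HK}, and more generally for stratified sets that are smoothly locally trivial with conical fibres. He suspects that it fails for some Whitney stratified sets. For smooth data one can localize to a \emph{neighbourhood} of $Z$ without the hypothesis: see \cite{P1,PV} and Loizides \cite[Appendix~C]{Lo}, who points out that the terms are then harder to describe. For exact equivariant $2$-forms and compactly supported classes on the zero level, such terms are the infinitesimal index of De Concini, Procesi and Vergne \cite{DPV}.

We now describe our results. We replace $M$ by a locally compact $G$-space $X$, the form $\omega+\Phi$ by a class $w\in H^2_G(X)$ with a compatible continuous map $\Phi$, and the twisted fundamental class $A\cap[M]$ by any equivariant Borel--Moore class $c$. Theorem~\ref{existence} shows that the Duistermaat--Heckman distribution extends to such data, in exactly one way that satisfies the axioms of a degree. Our localization formula then reads
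\begin{equation}\label{intro}
\tDH_{(X,w,\Phi)}(c)=\sum_i\tDH^v_{Z_i}(c).
\end{equation}
Here $v$ is continuous and need not be bounded, and $Z=\bigsqcup Z_i$ is any partition into relatively open subsets. Nothing is assumed about the shape of $Z$. The $i$th term depends on $w$, and on a twisting class, only through their restrictions to $Z_i$. The polarization hypothesis is needed only on the localizing set of some homotopy from $v$ to $\Phi$.

Singular spaces are useful even when $X$ is a manifold. Proposition~\ref{abelian} identifies each term of \eqref{intro} with a term for the maximal torus acting on $v^{-1}(\t)$. For a torus, Theorem~\ref{explicit} writes the term of a compact $Z_i$ as a finite sum of cone measures, with coefficients given by linear functionals on the cohomology of $Z_i$. This extends the explicit formulas of \cite{P2,Lo} to all taming maps.

One might hope that the theorems of \cite{HK} stay true word for word when the retraction hypothesis is deleted. They do not: the terms can be ill defined (Example~\ref{pseudo}), and the sum over components can diverge (Example~\ref{accumulate}). Our results have two limits. The explicit formula covers only compact pieces of $Z$. And although our condition at infinity is necessary as well as sufficient on the cotangent bundle of a torus (Example~\ref{degree}), we do not claim that it is necessary on every space.

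Section~\ref{sec:taming} sets up the spaces and Section~\ref{sec:completions} the completions. Section~\ref{sec:DH} constructs the distribution, Section~\ref{sec:loc} proves \eqref{intro}, and Section~\ref{sec:formulas} computes its terms. Section~\ref{sec:BG} treats polytopes and Section~\ref{sec:examples} contains the examples.

\section{Taming maps on topological Hamiltonian spaces}\label{sec:taming}

In this section we recall the homology that we use and define Hamiltonian spaces and taming maps in the topological category.

Throughout, $G$ is a compact connected Lie group. (The formulas of \cite{HK} only involve the identity component.) An invariant inner product identifies $\g$ with $\g^*$. A \textbf{$G$-space} is a second countable, locally compact Hausdorff space with a continuous action. Subsets, functions and metrics are invariant, and maps are continuous and equivariant, except for test functions or where a subgroup is specified. Coefficients are real.

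\subsection{Homology and currents}
Embed $G$ in $U(n)$, and let $E_m$ be the manifold of unitary $n$-frames in $\mathbb C^{n+m}$. Put $X_m=X\times_GE_m$ and $d_m=\dim E_m/G$. We use
\[
H^k_G(X)=\check H^k(X_m)\quad(m\gg k),\qquad H_k^G(X)=\varprojlim_m H^{\rm BM}_{k+d_m}(X_m).
\]
Here Borel--Moore homology is the dual of compactly supported \v Cech cohomology, and the limit is along Gysin maps; see \cite{Br2,EG}. Homology classes restrict to open subsets, push forward under proper maps, and have cap products with cohomology classes. For a compact pair, $H^G_*(K,L):=H^G_*(K\sm L)$ is a homotopy invariant functor of the pair. On an oriented manifold, $A\mapsto A\cap[M]$ is an isomorphism. \v Cech cohomology is continuous under inverse limits of compact spaces. It is also \emph{taut}: the cohomology of a closed subset is the direct limit over its neighbourhoods.

Let $N$ be a $G$-manifold and $N'\subset N$ an open subset. The Cartan differential is $d_G=d-\sum\beta_i\,\iota(X_i^\sharp)$, where $X_i$ and $\beta_i$ are dual bases of $\g$ and $\g^*$. An \textbf{equivariant current} is an invariant polynomial $\Gamma=\sum_{\mathbf a}\Gamma_{\mathbf a}\beta^{\mathbf a}$ on $\g$ whose coefficients are compactly supported currents. We put
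\[
(\partial_G\Gamma)(\alpha)=\Gamma(d_G\alpha),\qquad(\Gamma\wedge\eta)(\alpha)=\Gamma(\alpha\wedge\eta).
\]
Let $\cH(N,N')$ be the homology of equivariant currents modulo those supported in $N'$. The equivariant de Rham theorem identifies it, naturally in smooth maps, with the singular homology $\bigoplus_k\varprojlim_mH_{k+d_m}(N_m,N'_m)$. (Taking the product with $[E_m]$ is a homology isomorphism in a range that grows with $m$, and Cartan's theorem \cite[Chapter~5]{GS} passes from $N\times E_m$ to $N_m$.) Hence a map $p\colon(K,L)\to(N,N')$ from a compact pair induces
\[
p_*\colon H^G_*(K,L)\to\cH(N,N').
\]
This map is natural and homotopy invariant, and cap product with a class $[\eta]$ on $N$ corresponds to $\Gamma\mapsto\Gamma\wedge\eta$.

Every orbit embeds in a finite-dimensional representation, and a map from an orbit to a representation extends to the whole $G$-space \cite[0.5.2, I.2.3]{Br1}.

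\begin{Lemma}\label{continuity}
Let $K$ be a compact $G$-space.
\begin{enumerate}
\item Every class in $H_G^*(K)$ is pulled back from an open subset of a representation.
\item Let $p_0\colon K\to N_0$ be a map to a manifold, and let $u\in H^*_G(N_0)$ satisfy $p_0^*u=0$. Then $p_0=\pi\circ p$ for a smooth map of $G$-manifolds $\pi\colon N\to N_0$ with $\pi^*u=0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Maps $q\colon K\to V$ to representations separate points. So $K$ is the inverse limit of the compact sets $(p_0,q)(K)\subset N_0\times V$. By continuity and tautness, $H_G^*(K)$ is the direct limit of the cohomology of their open neighbourhoods $N$. This gives (2), and (1) follows by taking $N_0$ to be a point.
\end{proof}

\subsection{Hamiltonian spaces}
A class $w\in H^2_G(X)$ restricts on the orbit of $x$ to an element $w_x\in(\g_x^*)^{G_x}$. The next definition is modelled on the abstract moment maps of \cite{GGK}.

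\begin{Definition}
A \textbf{momentum map} for $w$ is a map $\Phi\colon X\to\g^*$ with $\Phi(x)|_{\g_x}=w_x$ for all $x$. We then call $(X,w,\Phi)$ a \textbf{Hamiltonian $G$-space}. A momentum map for the zero class is called \textbf{exact}.
\end{Definition}

Exact momentum maps take values in the annihilators $\g_x^0$, and form a module over the continuous functions. By a \textbf{Hamiltonian $G$-manifold} we mean $(N,\omega,\Psi)$ with $\omega+\Psi$ smooth and $d_G$-closed; it is a Hamiltonian $G$-space with $w=[\omega+\Psi]$. An invariant $1$-form $\lambda$ gives the exact momentum map $\langle f_\lambda,X\rangle=\lambda(X^\sharp)$, and $-d_G\lambda=-d\lambda+f_\lambda$.

\begin{Lemma}\label{oneform}
Let $x\in X$ and $a\in(\g_x^0)^{G_x}$. There are a representation $V$, a map $q\colon X\to V$ and an invariant $1$-form $\lambda$ on $V$ with $f_\lambda(q(x))=a$.
\end{Lemma}
\begin{proof}
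Choose $q$ to embed $G\cdot x$. The element $a$ defines an invariant $1$-form on this orbit. Extend it to $V$ and average.
\end{proof}

\subsection{Taming maps}
\begin{Definition}
A \textbf{taming map} is a map $v\colon X\to\g$. Its \textbf{localizing set} is the closed set $Z=\{x\mid v(x)\in\g_x\}$. A \textbf{piece} of $Z$ is a subset that is open and closed in $Z$. For compact $F\subset\g^*$, put
\[
B_F(\Phi)=\Big\{x\ \Big|\ \langle\Phi(x),v(x)\rangle\le\max_{\xi\in F}\langle\xi,v(x)\rangle\Big\}.
\]
We call $\Phi$ \textbf{$v$-polarized} on a closed set $Y$ if $B_F(\Phi)\cap Y$ is compact for every $F$.
\end{Definition}

For the ball of radius $R$, the inequality reads $\langle\Phi,v\rangle\le R|v|$. So the hypothesis of \cite{HK} implies ours. Since $\Phi^{-1}(F)\subset B_F(\Phi)$, a $v$-polarized map is proper.

\begin{Definition}
Let $\Phi$ be proper. A taming map $v$ is \textbf{admissible} if there is a taming map $\tilde v$ on $X\times[0,1]$, equal to $v$ at $0$ and to $\Phi$ at $1$, such that $\Phi$ is $\tilde v$-polarized on the localizing set of $\tilde v$.
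\end{Definition}

\begin{Lemma}\label{admissible}
If $\Phi$ is $v$-polarized on $X$, then $v$ is admissible.
\end{Lemma}
\begin{proof}
Take $\tilde v=(1-s)v+s\Phi$. Given $R>0$, we have $\langle\Phi,v\rangle>R|v|$ and $|\Phi|>R$ outside a compact set. There $\langle\Phi,\tilde v\rangle>R((1-s)|v|+s|\Phi|)\ge R|\tilde v|$.
\end{proof}

\section{Continuous polarized completions}\label{sec:completions}

We now adapt the completions of \cite[Proposition~3.4]{HK} to $G$-spaces. Fix a taming map $v$ on $X$. The first lemma replaces the Bott projector used there.

\begin{Lemma}\label{positive}
There is an exact momentum map $f$ with $f=0$ on $Z$ and $\langle f,v\rangle>0$ on $X\sm Z$.
\end{Lemma}
\begin{proof}
For $x\notin Z$, apply Lemma~\ref{oneform} to the orthogonal projection of $v(x)$ to $\g_x^0$. This gives an exact momentum map that pairs positively with $v$ near $x$. A partition of unity gives such a map $f_0$ on $X\sm Z$. If $Z\ne\emptyset$, multiply $f_0$ by $\operatorname{dist}(\cdot,Z)/(1+|f_0|)$ and extend by zero.
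\end{proof}

\begin{Proposition}\label{completion}
Let $(X,w,\Phi)$ be a Hamiltonian $G$-space with $\Phi$ $v$-polarized on $Z$. Then $w$ has a momentum map that equals $\Phi$ near $Z$ and is $v$-polarized on $X$.
\end{Proposition}
\begin{proof}
The zeros of $v$ lie in the compact set $B_{\{0\}}(\Phi)\cap Z$. Multiplying $v$ by a positive function changes neither $Z$ nor the sets $B_F$. So we may assume that $|v|\le1$, with equality outside a compact set. Then $\langle\Phi,v\rangle$ tends to $+\infty$ at infinity in $Z$.

We need a function $h\colon X\to\R$ that tends to $+\infty$ at infinity and satisfies $h<\langle\Phi,v\rangle$ on $Z$. To get one, extend $\langle\Phi,v\rangle-1$ from $Z/G\cup\{\infty\}$ to the one-point compactification of $X/G$ by Tietze's theorem, allowing the value $+\infty$. Then take the minimum with a proper nonnegative function. Put
\[
\Phi'=\Phi+\frac{\max(h-\langle\Phi,v\rangle,0)}{\langle f,v\rangle}\,f .
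\]
The numerator vanishes near $Z$, so $\Phi'$ is a momentum map equal to $\Phi$ near $Z$. It is $v$-polarized because $\langle\Phi',v\rangle\ge h$ and $|v|\le1$.
\end{proof}

\section{The Duistermaat--Heckman distribution of a $G$-space}\label{sec:DH}

The main result of this section is Theorem~\ref{existence}. As in the construction of the Brouwer degree, we approximate continuous data by smooth data and check that the approximation does not matter.

For $Q\in\Sym(\g^*)$, let $D_Q$ be the corresponding constant coefficient operator on $\g^*$. On a Hamiltonian $G$-manifold $(N,\omega,\Psi)$, define
\[
I(\Gamma,\varphi)=\sum_{\mathbf a}\Gamma_{\mathbf a}\big(e^\omega\,\Psi^*D_{\beta^{\mathbf a}}\varphi\big),\qquad\varphi\in C^\infty(\g^*).
\]
For $\Gamma=[N]\wedge\eta$, this is the integral that defines the twisted distribution in \cite{HK}. Hamilton's equation gives
\[
d(e^\omega\Psi^*\varphi)=\sum_i\iota(X_i^\sharp)\big(e^\omega\Psi^*D_{\beta_i}\varphi\big),
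\]
so $I(\partial_G\Gamma,\varphi)=0$. If $\supp\varphi\subset F$, then $I(\cdot,\varphi)$ therefore descends to $\cH(N,N\sm\Psi^{-1}F)$. It is unchanged if we push $\Gamma$ forward by a smooth map that pulls back one equivariant $2$-form to the other.

\begin{Definition}
Let $K$ be compact. A \textbf{model} for $w\in H^2_G(K)$ is a map $p\colon K\to N$ to a Hamiltonian $G$-manifold with $p^*[\omega+\Psi]=w$.
\end{Definition}

For any model, $\Psi\circ p$ is a momentum map for $w$.

\begin{Lemma}\label{approx}
Let $(K,w,\Phi)$ be a compact Hamiltonian $G$-space and $\eps>0$. There is a model with $|\Psi\circ p-\Phi|<\eps$ in which $N$ is open in a representation.
\end{Lemma}
\begin{proof}
Lemma~\ref{continuity}(1) gives a model $p_0\colon K\to(N_0,\omega_0,\Psi_0)$. The difference $\Phi-\Psi_0\circ p_0$ is exact. By Lemma~\ref{oneform} and compactness, there are a finite open cover $\{O_i\}$, maps $q_i\colon K\to V_i$ and $1$-forms $\lambda_i$ on $V_i$ such that $f_{\lambda_i}\circ q_i$ is within $\eps$ of this difference on $O_i$. Let $\{\rho_i\}$ be a subordinate partition of unity. Take
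\[
N=N_0\times\prod_i(V_i\times\R),\qquad\omega+\Psi=\omega_0+\Psi_0-d_G\sum_it_i\lambda_i,\qquad p=(p_0,(q_i,\rho_i)_i),
\]
where $t_i$ is the coordinate on the $i$th copy of $\R$. Then $\Psi\circ p=\Psi_0\circ p_0+\sum\rho_i\,f_{\lambda_i}\circ q_i$.
\end{proof}

Now let $L\subset K$ be closed, and let $F\subset\g^*$ be compact and disjoint from $\Phi(L)$. Call a model \textbf{close} if $|\Psi\circ p-\Phi|<\operatorname{dist}(\Phi(L),F)$ on $L$. A close model maps $L$ into $N\sm\Psi^{-1}F$.

\begin{Lemma}\label{modelindep}
For $c\in H^G_*(K,L)$ and $\supp\varphi\subset F$, the number $I(p_*c,\varphi)$ is the same for all close models.
\end{Lemma}
\begin{proof}
Take close models $p_j\colon K\to(N_j,\omega_j,\Psi_j)$, for $j=0,1$. Apply Lemma~\ref{continuity}(2) to $(p_0,p_1)$ and the difference of the two classes on $N_0\times N_1$. After pulling back, we may assume that both models use the same map $p\colon K\to N$, and that $\omega_1+\Psi_1=\omega_0+\Psi_0-d_G\lambda$.

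Equip $N\times\R$ with $\omega_0+\Psi_0-d_G(s\lambda)$. Its momentum map is $(1-s)\Psi_0+s\Psi_1$. For $0\le s\le1$, the maps $(p,s)$ are close models and are homotopic as maps of pairs. At $s=0$ and $s=1$ they give the two numbers in question.
\end{proof}

\begin{Theorem}\label{existence}
There is a unique way to assign a number $\tDH_{(X,w,\Phi)}(c)(\varphi)$ to every Hamiltonian $G$-space, class $c\in H_*^G(X)$, and function $\varphi\in C_c^\infty(\g^*)$ for which $F=G\cdot\supp\varphi$ has compact preimage under $\Phi$, such that the following hold.
\begin{enumerate}
\item \emph{Normalization.} For an oriented Hamiltonian $G$-manifold $M$ and $c=A\cap[M]$, it is given by the integral that defines the $A$-twisted Duistermaat--Heckman distribution.
\item \emph{Excision.} It is unchanged by restriction to an open set that contains $\Phi^{-1}(F)$.
\item \emph{Push-forward.} If $g\colon X'\to X$ is proper, then $\tDH_{(X,w,\Phi)}(g_*c')=\tDH_{(X',g^*w,\Phi\circ g)}(c')$.
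\item \emph{Homotopy.} It is constant along a continuous family $\Phi_s$, $s\in[0,1]$, of momentum maps for $w$ such that $\{(x,s)\mid\Phi_s(x)\in F\}$ is compact.
\end{enumerate}
This number is linear in $c$ and additive over disjoint unions. Replacing $c$ by $Qc$, for an invariant polynomial $Q$, has the same effect as replacing $\varphi$ by $D_Q\varphi$. If $\Phi$ is proper, then $\tDH_{(X,w,\Phi)}(c)$ is an invariant distribution on $\g^*$.
\end{Theorem}
\begin{proof}
Choose a compact pair $(K,L)$ in $X$ such that $K\sm L$ is open in $X$ and contains $\Phi^{-1}(F)$. Apply Lemma~\ref{modelindep} to $c|_{K\sm L}$.

The resulting number is natural under maps of compact pairs, because the pullback of a close model is close. Suppose that $(K',L')$ is a second choice with $O:=K\sm L\subset K'\sm L'$. Both pairs map to $(K\cup K',(K\cup K')\sm O)$, and both classes map to $c|_O$. So the two choices agree. Any two choices can be compared in this way with a larger one. This proves that the number is well defined, and proves (2).

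For (3), use the pair $(g^{-1}K,g^{-1}L)$. For (4), one pair serves for all $s$, and a good enough model for $\Phi_{s_0}$ is close for all $s$ near $s_0$. For (1), the inclusion $K\subset M$ is a close model. If $A=[\eta]$, then $p_*c$ is represented by $[M]\wedge\chi\eta$, where $\chi$ is a cutoff function equal to $1$ near $\Phi^{-1}(F)$. The last assertions follow from the formula for $I$, since one current serves for all $\varphi$ supported in a given compact set with compact preimage.

For uniqueness, take a close model with $N$ open in a representation. Choose a smooth proper function $h\ge0$ on $N$ and a regular value $r>\max h\circ p$. Then $\{h+s^2=r\}\subset N\times\R$ is a closed oriented manifold, and $(p,\sqrt{r-h\circ p})$ is a close model in it. So we may assume that $N$ is closed and oriented. By (2) and (4), we may replace $(X,\Phi)$ by $(K\sm L,\Psi\circ p)$. Let $M=N\sm p(L)$. By (2) we may restrict to $p^{-1}(M)$, which maps properly to $M$. By (3) we may pass to $M$. There every class has the form $A\cap[M]$, and (1) determines the value.
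\end{proof}

\begin{Remark}\label{varieties}
Let $X$ be a closed invariant complex subvariety, of pure dimension $n$, in a K\"ahler Hamiltonian $G$-manifold with proper momentum map. Its fundamental class is represented by its current of integration. So $\tDH([X])$ is the push-forward of $\omega^n/n!$ from the smooth part of $X$, as one would expect.
\end{Remark}

\section{Localization formulas for arbitrary localizing sets}\label{sec:loc}

We now define the local contributions and prove the main theorem. Fix a $G$-space $X$, a class $c\in H_*^G(X)$ and a taming map $v$. The next lemma takes the place of \cite[Lemmas~4.12 and~4.17]{HK}, where the retractions are used. It combines the Witten--Paradan deformation with tautness.

\begin{Lemma}\label{key}
Let $C$ be a piece of $Z$, and let $\varphi$ be supported in a compact set $F$. For $j=0,1$, let $U_j\subset X$ be open with $U_j\cap Z=C$, and let $(U_j,w_j,\Phi_j)$ be a Hamiltonian $G$-space with $B_F(\Phi_j)$ compact. If $w_0|_C=w_1|_C$, then
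\[
\tDH_{(U_0,w_0,\Phi_0)}(c)(\varphi)=\tDH_{(U_1,w_1,\Phi_1)}(c)(\varphi).
\]
This number is zero if $B_F(\Phi_0)\cap C=\emptyset$.
\end{Lemma}
\begin{proof}
By tautness, $w_0=w_1$ on some open set $U$ with $C\subset U\subset U_0\cap U_1$. Take $f$ from Lemma~\ref{positive}. The compact sets $B_F(\Phi_j+tf)$ decrease as $t\ge0$ grows, and their intersection is $B_F(\Phi_j)\cap C$. So for large $t$ both lie in $U$. By homotopy and excision, the $j$th number equals that of $(U,w_0,\Phi_j+tf)$.

Along the segment from $\Phi_0+tf$ to $\Phi_1+tf$, the preimage of $F$ stays in the compact set $B_F(\Phi_0+tf)\cup B_F(\Phi_1+tf)$. Homotopy now gives the equality. If $B_F(\Phi_0)\cap C$ is empty, then so is $B_F(\Phi_0+tf)$ for large $t$, and excision gives zero.
\end{proof}

\begin{Definition}\label{localterm}
Let $(X,w,\Phi)$ be a Hamiltonian $G$-space, and let $C$ be a piece of $Z$ on which $\Phi$ is $v$-polarized. A \textbf{completion along $C$} is a Hamiltonian $G$-space $(U,w',\Phi')$ such that $U$ is open in $X$, $U\cap Z=C$, $w'|_C=w|_C$, and $\Phi'$ is $v$-polarized on $U$. The \textbf{local contribution} of $C$ is
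\[
\tDH^v_C(c):=\tDH_{(U,w',\Phi')}(c|_U).
\]
\end{Definition}

Proposition~\ref{completion} gives a completion on every such $U$. Lemma~\ref{key} shows that all completions give the same distribution.

\begin{Proposition}\label{properties}
Local contributions have the following properties.
\begin{enumerate}
\item If $C=\bigsqcup C_i$ with each $C_i$ open in $C$, then $\tDH^v_C(c)=\sum_i\tDH^v_{C_i}(c)$. Only finitely many terms are nonzero on any bounded open set.
\item Let $g\colon X'\to X$ be proper, and let $Z'$ be the localizing set of $v\circ g$. Then $\tDH^v_C(g_*c')=\tDH^{v\circ g}_{Z'\cap g^{-1}C}(c')$.
\item Let $\tilde v=(v_s)$ be a taming map on $X\times[0,1]$ such that $\Phi$ is $\tilde v$-polarized on its localizing set. Then the contribution of the whole localizing set of $v_s$ is independent of $s$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(1) The open sets $U_i=\{x\mid\operatorname{dist}(x,C_i)<\operatorname{dist}(x,Z\sm C_i)\}$ are disjoint, and $U_i\cap Z=C_i$. A completion on their union restricts to a completion on each of them. Its momentum map is proper, so the preimage of a ball meets finitely many $U_i$.

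(2) We have $Z'\subset g^{-1}Z$, and the pullback of a completion is a completion. Apply Theorem~\ref{existence}(3).

(3) Apply Proposition~\ref{completion} on $X\times[0,1]$. The result is a proper homotopy of momentum maps whose slice at $s$ is $v_s$-polarized. Apply Theorem~\ref{existence}(4).
\end{proof}

\begin{Theorem}\label{main}
Let $(X,w,\Phi)$ be a Hamiltonian $G$-space with $\Phi$ proper. Let $v$ be an admissible taming map; in particular, $v$ may be any taming map for which $\Phi$ is $v$-polarized on $X$. Let $Z=\bigsqcup_iZ_i$ be a partition of the localizing set into relatively open subsets. Then, for all $c\in H^G_*(X)$ and $A\in H_G^*(X)$,
\begin{equation}\label{formula}
\tDH_{(X,w,\Phi)}(A\cap c)=\sum_i\tDH^v_{Z_i}(A\cap c),
\end{equation}
and the sum is locally finite. The $i$th term is determined by the germs of $X$, $c$ and $v$ along $Z_i$ and by the classes $w|_{Z_i}$ and $A|_{Z_i}$ in $H_G^*(Z_i)$.
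\end{Theorem}
\begin{proof}
Lemma~\ref{admissible} justifies the words ``in particular''. Since $\Phi$ is proper, it is polarized with respect to the taming map $\Phi$. So $(X,w,\Phi)$ is its own completion for that taming map, and the left side of \eqref{formula} is the contribution of the whole localizing set of $\Phi$. By admissibility and Proposition~\ref{properties}(3), it equals $\tDH^v_Z(A\cap c)$. Proposition~\ref{properties}(1) splits this into the stated sum.

A completion along $Z_i$ can be taken on an arbitrarily small neighbourhood, and its definition involves $w$ only through $w|_{Z_i}$. Two classes $A$ with the same restriction to $Z_i$ agree on a neighbourhood, by tautness. This proves the last assertion.
\end{proof}

\begin{Remark}
If $Z$ is locally connected, the $Z_i$ can be its connected components. The proofs in \cite{HK} choose disjoint neighbourhoods of the components, so there too the components are open in $Z$. On a neighbourhood that admits a smooth equivariant weak deformation retraction to $Z_i$, closed equivariant $2$-forms that agree on $Z_i$ in the sense of \cite{HK} are cohomologous. Hence their completions are completions in our sense, and their Theorems~4.24 and~5.20 are special cases of Theorem~\ref{main} with $c=[M]$.
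\end{Remark}

\section{Formulas for the local contributions}\label{sec:formulas}

In this section we first reduce the local contributions to the case of a torus, and then compute them for compact pieces.

\subsection{Reduction to a maximal torus}
Let $T$ be a maximal torus, with Weyl group $W$. Write $\g=\t\oplus\m$ orthogonally, with projection $\pr\colon\g\to\t$. Orient $\m$, and let $\tau$ and $\eu$ be its $T$-equivariant Thom and Euler classes. For $\psi\in C_c^\infty(\t^*)$ put
\[
\psi^G(\xi)=\int_G(D_{\eu}\psi)(\pr(g\xi))\,dg.
\]
Let $\varpi$ be the product of the positive roots. Harish-Chandra's formula for the Fourier transform of a coadjoint orbit \cite{HC} says that, on $\t^*$, the function $\varpi\psi^G$ is a fixed nonzero multiple of $\sum_{\sigma\in W}\sgn(\sigma)\,\psi\circ\sigma$. Hence $\supp\psi^G\subset G\cdot\supp\psi$, and every invariant test function is of the form $\psi^G$. So an invariant distribution is determined by its values on these functions.

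The set $Y=v^{-1}(\t)$ is a Hamiltonian $T$-space, with momentum map $\Phi_\t$, taming map $v|_Y$ and localizing set $Z\cap Y$. It carries the class $c_Y=v_\m^*\tau\cap c\in H_*^T(Y)$. For related formulas on manifolds, see \cite{JK,P1,DPV,Lo}.

\begin{Proposition}\label{abelian}
If $\Phi$ is $v$-polarized on a piece $C$, then $\tDH^v_C(c)(\psi^G)=\tDH^v_{C\cap Y}(c_Y)(\psi)$.
\end{Proposition}
\begin{proof}
On $Y$ we have $\langle\Phi_\t,v\rangle=\langle\Phi,v\rangle$, so a completion along $C$ restricts to one along $C\cap Y$. We may thus assume that $\Phi$ is $v$-polarized and $C=Z$. Let $\psi$ be supported in the ball of radius $R$. Choose $(K,L)$ with $\langle\Phi,v\rangle>R|v|$ outside $K\sm L$, and a close model $p\colon K\to N$. Replacing $p$ by $(p,v)\colon K\to N\times\g$, we may regard $v$ as a smooth map on $N$. If the approximation is good enough, then $\langle\Psi,v\rangle>R|v|$ on the closure of a relatively compact neighbourhood $N'$ of $p(L)$. Let $\Gamma$ represent $p_*c\in\cH(N,N')$.

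Put $u_s=(1-s)v_\m+s\Psi_\m$ for $s\in[0,1]$. Where $u_s=0$ we have $\langle\Psi_\m,v_\m\rangle\le0$. At such points of $\overline{N'}$ it follows that $\langle\Psi_\t,v_\t\rangle>R|v|$, and so $|\Psi_\t|>R$. By compactness, there is $\eps>0$ such that on $\overline{N'}$ we have $|\Psi|>R+\eps$ everywhere, and $|\Psi_\t|>R$ wherever some $|u_s|\le\eps$. Represent $\tau$ by a form supported in the ball of radius $\eps$.

The left side of the proposition is $I(\Gamma,\psi^G)$. The right side is $I_T(\Gamma\wedge u_0^*\tau,\psi)$, where $I_T$ is the pairing for $T$. The difference $u_0^*\tau-u_1^*\tau$ has a $d_T$-primitive supported where some $|u_s|\le\eps$, and $\partial_G\Gamma$ is supported in $N'$. So the right side equals $I_T(\Gamma\wedge\Psi_\m^*\tau,\psi)$.

Both sides now depend only on the even-dimensional part $\Sigma$ of the current $\Psi_*(\Gamma\wedge e^\omega)$, and only on its restriction near the ball $B$ of radius $R+\eps$. Let $k=\sum\beta_i\,d\xi_i$ on $\g^*$, and put $(\delta\Sigma)(\alpha)=\Sigma(d_G\alpha-k\wedge\alpha)$. Then $\delta^2=0$ on equivariant currents; this is the complex studied in \cite{Me}. Since $d_G\omega=-\Psi^*k$, the current $\delta\Sigma$ is the odd part of $\Psi_*(\partial_G\Gamma\wedge e^\omega)$. It vanishes near $B$.

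We claim that an odd $\delta$-cycle $\Theta$ is $\delta$ of an even current supported in $\supp\Theta$. Give weight $2j-d$ to terms of polynomial degree $j$ and dimension $d$. Then $\partial_G$ raises weight by $1$ and $k$ raises it by $3$, so $k$ kills the part of $\Theta$ of top weight. Now $k$ acts as the Koszul differential on the coefficients $\Sym(\g^*)\otimes\Lambda\g^*$, which is equivariantly split exact in positive exterior degree. So subtracting a boundary, with support in $\supp\Theta$, lowers the top weight. Weights are bounded below, and the claim follows.

By the claim, we can change $\Sigma$ away from $B$ so that $\delta\Sigma=0$. On $\m$ we have $\tau-\eu=d_T\sigma$ for some $\sigma$. Evaluate $\delta\Sigma=0$ on $\sigma\cdot(\psi\circ\pr)$, letting polynomials act on $\psi\circ\pr$ by differentiation. The term with $d\psi$ cancels the term with $k$. What remains says that $\tau$ may be replaced by $\eu$. So the right side is $\sum\Sigma_{\mathbf a}\big(D_{\beta^{\mathbf a}}((D_{\eu}\psi)\circ\pr)\big)$. As $\Sigma$ is invariant, we may average the test function over $G$, which gives the left side.
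\end{proof}

\subsection{Torus actions}
Let $G=T$, and let $C$ be a compact piece of $Z$. Choose a compact neighbourhood $K$ with $K\cap Z=C$, and let $U$ be its interior. Assume for now that $K$ is embedded in a representation $V$. By the Mostow--Palais theorem, this can be arranged whenever $X$ is a subset of a $T$-manifold.

Write $V$ as the sum of $V^T$ and complex lines with nonzero equivariant Euler classes $\alpha_j\in\t^*$. Let $\mathcal S$ be the finite set of subspaces spanned by subsets of the $\alpha_j$. It contains $\t_x^0$ for every $x\in V$. For $\s\in\mathcal S$, let $V_\s$ be the subspace fixed by $\s^\perp$, and put $P_\s=\prod_{\alpha_j\notin\s}\alpha_j$. Let $c_\s\in H_*^T(U\cap V_\s)$ be the cap product of $c$ with the Thom class of $V/V_\s$. Its push-forward to $U$ is $P_\s c$.

Fix $\gamma\in\t$ and write $\gamma=\gamma_\s+\gamma_\s^\perp\in\s\oplus\s^\perp$. We choose $\gamma$ generic, so that $\langle\alpha_j,\gamma_\s^\perp\rangle\neq0$ for all $\s$ and all $\alpha_j\notin\s$. Then $\gamma_\s$ lies in no member of $\mathcal S$ properly contained in $\s$. With $\epsilon_j=\sgn\langle\alpha_j,\gamma_\s^\perp\rangle$, and $j$ running over the indices with $\alpha_j\notin\s$, define
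\[
(J_\s\varphi)(\xi)=\prod_j(-\epsilon_j)\int_{t_j\ge0}\varphi\Big(\xi+\sum_jt_j\epsilon_j\alpha_j\Big)\,dt.
\]
Then $D_{P_\s}J_\s\varphi=\varphi$.

Next we construct linear maps
\[
\kappa_\s\colon H_T^*(C\cap V_\s)\to\Sym(\s^\perp).
\]
Take $f$ from Lemma~\ref{positive} and a small $\eps>0$. The map $g_\s=f+\eps\gamma_\s$ on $K\cap V_\s$ takes values in $\s$. Its zero set $Z_\s$ is compact, and lies in any given neighbourhood of $C\cap V_\s$ once $\eps$ is small. At points of $Z_\s$ we have $\gamma_\s\in\t_x^0\subset\s$, and hence $\t_x=\s^\perp$.

Given a class $A$, extend it to a neighbourhood of $C\cap V_\s$ in $V_\s$. Let $N$ be the open part of this neighbourhood on which $\t_x=\s^\perp$. Let $K'\subset N$ be a compact neighbourhood of $Z_\s$ in $U\cap V_\s$, with boundary $L'$. By the K\"unneth formula, the map
\[
(\mathrm{incl},g_\s)\colon(K',L')\to N\times(\s,\s\sm0)
\]
sends $c_\s$ to $b\times[\s]$ for a unique $b\in\cH(N,\emptyset)$. Here we use orthonormal coordinates $\xi_1,\dots,\xi_r$ on $\s$, and products of currents are oriented with $d\xi_1\cdots d\xi_r$ last.

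Let $\theta=(\theta_1,\dots,\theta_r)$ be a connection on $N$, that is, an invariant $\s$-valued $1$-form with $\theta(X^\sharp)=X_\s$. By Cartan's theorem, $b$ and $A$ have basic representatives $\Gamma$ and $\eta$ with coefficients in $\Sym(\s^\perp)$. Put
\[
\kappa_\s(A)=\Gamma(\eta\wedge\theta_r\wedge\dots\wedge\theta_1).
\]
Up to a constant, this is the integral of $A$ over the cycle $b/T$ in the orbifold $N/T$. It does not depend on the extension of $A$, by tautness. It does not depend on $f$ or on small $\eps$, because interpolating between two choices changes $b$ by a boundary. Note that $w$ plays no part in the construction.

Finally, the $\s^\perp$-component of $\Phi$ is locally constant on $C\cap V_\s$. Indeed, it is the component in $H^0\otimes\s^\perp$ of the restriction of $w$ to the subtorus $\exp\s^\perp$. Let $1_a\in H^0_T(C\cap V_\s)$ be the indicator function of the set where it equals $a$.

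\begin{Theorem}\label{explicit}
For $a\in\s^\perp$ and $\xi\in\s$, put
\[
Q_{\s,a}(\xi)=\kappa_\s\big(1_a\,A\,e^{w-a-\xi}\big)\in\Sym(\s^\perp).
\]
This is a polynomial in $\xi$, and is zero for all but finitely many $a$. We have
\begin{equation}\label{expl}
\tDH^v_C(A\cap c)(\varphi)=\sum_{\s\in\mathcal S}\ \sum_{a\in\s^\perp}\int_\s\big(D_{Q_{\s,a}(\xi)}J_\s\varphi\big)(a+\xi)\,d\xi.
\end{equation}
\end{Theorem}
\begin{proof}
We first perturb the taming map, as in \cite{P2,Lo}. Put $v'=f+\eps\gamma$. For small $\eps$, both $v$ and $v'$ pair positively with $f$ on $K\sm U$. Since $f(x)\perp\t_x$, the linear homotopy from $v$ to $v'$ has compact localizing set in $U\times[0,1]$. The localizing set of $v'$ in $U$ is $\bigsqcup_\s Z_\s$. Proposition~\ref{properties} gives
\[
\tDH^v_C(A\cap c)=\sum_\s u_\s,\qquad u_\s:=\tDH^{v'}_{Z_\s}(A\cap c).
\]

Let $\nu_\s$ be the contribution of $Z_\s$ for the space $U\cap V_\s$ and the class $A\cap c_\s$. By Proposition~\ref{properties}(2), $u_\s(D_{P_\s}\varphi)=\nu_\s(\varphi)$. We claim that
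\begin{equation}\label{invert}
u_\s(\varphi)=\nu_\s(J_\s\varphi).
\end{equation}
This is clear if $P_\s=1$. Otherwise $v'$ is the nonzero constant $\eps\gamma_\s^\perp$ on $Z_\s$. By the last part of Lemma~\ref{key}, $u_\s$ and $\nu_\s$ are supported in a half-space $\{\langle\xi,\gamma_\s^\perp\rangle\ge\mathrm{const}\}$. The support of $J_\s\varphi$ meets every such half-space in a compact set. So we may substitute $J_\s\varphi$ for $\varphi$, which gives \eqref{invert}.

It remains to compute $\nu_\s$. Choose $N$ so that $w$ and $A$ extend to it, and treat separately the parts of $N$ that correspond to different values $a$. There $w=[\omega'+a]$ with $\omega'$ a basic closed $2$-form. For fixed $\xi\in\s$ we have $d_T\langle\xi,\theta\rangle=\langle\xi,d\theta\rangle-\xi$. So $w-a-\xi$ is represented by the basic $2$-form $\omega'-\langle\xi,d\theta\rangle$. This form is nilpotent, so $Q_{\s,a}$ is a polynomial.

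Now let $\xi$ vary, and equip $N\times\s$ with
\[
\omega'+a-d_T\langle\xi,\theta\rangle=\Big(\omega'-\langle\xi,d\theta\rangle+\sum_i\theta_i\wedge d\xi_i\Big)+(a+\xi).
\]
For $t>0$, the map $(\mathrm{incl},tg_\s)\colon K'\to N\times\s$ is a model for $w$, with momentum map $a+tg_\s$. We have
\[
\langle a+tg_\s,v'\rangle=t|g_\s|^2+\eps\langle a,\gamma_\s^\perp\rangle.
\]
So, for $F=\supp\varphi$ and large $t$, the set $B_F(a+tg_\s)$ misses $L'$. By Lemma~\ref{key}, this model computes $\nu_\s(\varphi)$.

The model sends $A\cap c_\s$ to the class of $(\Gamma\times[\s])\wedge\eta$, cut off outside a large ball in $\s$. In the exponential of the $2$-form, only the terms that contain every $d\xi_i$ contribute. Also $\prod_i(\theta_i\wedge d\xi_i)=\theta_r\cdots\theta_1\,d\xi_1\cdots d\xi_r$. Therefore
\[
\nu_\s(\varphi)=\sum_a\int_\s\big(D_{Q_{\s,a}(\xi)}\varphi\big)(a+\xi)\,d\xi.
\]
Together with \eqref{invert}, this proves \eqref{expl}.
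\end{proof}

\begin{Corollary}
On any Hamiltonian $T$-space, the contribution of a compact piece has the form \eqref{expl}. In particular, it is a finite sum of derivatives of piecewise polynomial measures on polyhedral cones, and it is tempered.
\end{Corollary}
\begin{proof}
We reduce to the embedded case. Put $L=K\sm U$. By Lemma~\ref{oneform}, $L$ is covered by finitely many open sets $\{\langle f_{\lambda_i}\circ q_i,v\rangle>0\}$. Let $g\colon K\to V$ have as components the $q_i$, the map $v$, and a model for $w$ in a representation. Then $v$ and $w$ are pulled back from $g(K)$. The localizing set of $g(K)$ contains $g(C)$ and misses $g(L)$. So it is a compact subset of the locally closed set $X'=g(K)\sm g(L)$. Apply Proposition~\ref{properties}(2) to the proper map $g^{-1}(X')\to X'$, and Theorem~\ref{explicit} to $X'$ with the pushed-forward class.
\end{proof}

\section{The Brianchon--Gram decomposition and singular toric varieties}\label{sec:BG}

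Harada and Karshon derive the Brianchon--Gram decomposition of a Delzant polytope from their theorem, and suggest that non-simple polytopes should correspond to singular spaces. We confirm this here. Knutson \cite{Kn} gives a different derivation in the spirit of Duistermaat and Heckman.

Let $\Delta\subset\t^*$ be any full-dimensional lattice polytope, and let $X$ be its projective toric variety. Then $X$ is homeomorphic to $T\times\Delta$ with the orbits over each face collapsed in the usual way, and the momentum map $\Phi$ is the projection to $\Delta$ \cite[Chapter~4]{Fu}. By Remark~\ref{varieties}, $\tDH([X])$ is Lebesgue measure $\mu_\Delta$, suitably normalized. Exact momentum maps on $X$ are the continuous vector fields on $\Delta$ that are tangent to all faces.

Let $b_E$ be the barycentre of a face $E$, and let $t_E$ be the barycentric coordinates of the barycentric subdivision. We take as taming map the classical vector field (see \cite{HT})
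\[
v=\sum_{E\subsetneq E'}t_Et_{E'}(b_{E'}-b_E).
\]
It is tangent to all faces, so its localizing set lies over its zeros. These are exactly the points $b_E$, because elsewhere $\sum t_E\dim E$ strictly increases along $v$.

\begin{Proposition}
The contribution of the orbit over $b_E$ is $(-1)^{\dim E}\mu_{C_E}$, where $C_E$ is the tangent cone of $\Delta$ at $E$. Thus \eqref{formula} is the Brianchon--Gram formula $\mu_\Delta=\sum_E(-1)^{\dim E}\mu_{C_E}$.
\end{Proposition}
\begin{proof}
Write points near $b_E$ as $b_E+x+y$, where
\[
x=\sum_{E'\subsetneq E}t_{E'}(b_{E'}-b_E),\qquad y=\sum_{E'\supsetneq E}t_{E'}(b_{E'}-b_E).
\]
Here $x$ ranges over a neighbourhood of $0$ in the tangent space of $E$, independently of $y$. Put $\sigma=y-x$. Then $v=\sigma+O(|\sigma|^2)$, so $\langle\sigma,v\rangle>0$ on a small punctured neighbourhood of $b_E$. Over this neighbourhood, $w$ is the constant class $b_E$, and $b_E+t\sigma$ is a momentum map for it. By Lemma~\ref{key}, this momentum map computes the contribution on a given test function once $t$ is large.

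The map $b_E+x+y\mapsto b_E+\sigma$ is a face-preserving homeomorphism near $b_E$, of degree $(-1)^{\dim E}$. It lifts to an equivariant homeomorphism near the orbit, which pulls back $b_E+t(\Phi-b_E)$ to $b_E+t\sigma$. By push-forward and excision, the contribution is $(-1)^{\dim E}$ times Lebesgue measure on $b_E+t(\Delta-b_E)$. For large $t$, this polytope agrees with $C_E$ on the support of the test function.
\end{proof}

If instead $v$ is a generic constant, the localizing set consists of the fixed points. Proposition~\ref{properties}(2), applied to a toric resolution, writes the contribution of a non-simple vertex as a signed sum of polarized simplicial cones, as in Haase's decomposition \cite{Ha}. The sum does not depend on the resolution.

\section{Examples: the role of the hypotheses}\label{sec:examples}

We close with three examples on manifolds. The first concerns the condition at infinity.

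\begin{Example}\label{degree}
Let $X=T^*T=T\times\t^*$, with $\Phi$ the projection and $c=[X]$. A taming map is a map $v\colon\t^*\to\t$, and $Z=T\times v^{-1}(0)$. The map $\Phi$ is $v$-polarized on $Z$ exactly when $v^{-1}(0)$ is compact. Assume this.

A completion on $X$ is given by a proper map $\phi\colon\t^*\to\t^*$ with $\langle\phi,v\rangle>0$ outside a compact set. So $\phi$ has the same degree as $v$ at infinity. Push-forward along $\mathrm{id}\times\phi$ gives
\[
\tDH^v_Z([X])=\deg(v)\cdot\tDH([X]).
\]
Thus \eqref{formula} holds if and only if $\deg v=1$. By Hopf's theorem, this holds if and only if $v$ is admissible. For instance, if $\dim T$ is even then $v=-\Phi$ is admissible, although $\langle\Phi,v\rangle$ tends to $-\infty$.
\end{Example}

The second shows that the pieces must be open in $Z$.

\begin{Example}\label{accumulate}
Take $T=S^1$ in Example~\ref{degree}. Let $v$ be smooth, equal to $\pm1$ near $\pm\infty$, with zeros exactly at $0$ and at the points $1/n$, and changing sign at each $1/n$. Then $\Phi$ is $v$-polarized, and every component of $Z$ is a smooth circle. The circles over the points $1/n$ contribute $\tDH([X])$ with alternating signs. So the sum over the components of $Z$ diverges.
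\end{Example}

The last shows that restriction to $Z$ has to be taken in \v Cech cohomology.

\begin{Example}\label{pseudo}
Let $M=S^1\times S^1\times S^1\times\R$, with coordinates $(\theta,y_1,y_2,t)$, and let $G=S^1$ rotate $\theta$. In the $(y_2,t)$-annulus, let $P$ be a pseudo-circle \cite{Bi} that separates the two ends. It is compact and connected, and contains no arc. Choose a smooth bounded function $v(y_2,t)$ that vanishes exactly on $P$ and equals $\pm1$ near $t=\pm\infty$. Then $Z=S^1\times S^1\times P$ is compact and connected. For $k\in\R$, put
\[
\omega_k=d\theta\wedge dt+k\,dy_1\wedge dy_2,\qquad\Phi=t.
\]
The function $\langle\Phi,v\rangle$ is proper and bounded below.

Every path in $P$ is constant. So the forms $\omega_k+\Phi$ have the same pullback under every smooth map into $Z$, and each is a polarized completion of every other in the sense of \cite{HK}. Their classes also agree in the \emph{singular} equivariant cohomology of $Z$, which vanishes in degree two. Yet the Duistermaat--Heckman measure of $\omega_k+\Phi$ is a nonzero constant times $k\,dt$. By Theorem~\ref{main}, this measure is the contribution of $Z$. Hence neither of these two weaker kinds of restriction to $Z$ determines the local contribution.
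\end{Example}

\begin{thebibliography}{GGK}
\bibitem[AB]{AB} M. Atiyah and R. Bott, \emph{The moment map and equivariant cohomology}, Topology 23 (1984).
\bibitem[BV]{BV} N. Berline and M. Vergne, \emph{Classes caract\'eristiques \'equivariantes. Formule de localisation en cohomologie \'equivariante}, C. R. Acad. Sci. Paris 295 (1982).
\bibitem[Bi]{Bi} R. H. Bing, \emph{Concerning hereditarily indecomposable continua}, Pacific J. Math. 1 (1951).
\bibitem[Br1]{Br1} G. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.
\bibitem[Br2]{Br2} G. Bredon, \emph{Sheaf theory}, 2nd ed., Springer, 1997.
\bibitem[DPV]{DPV} C. De Concini, C. Procesi and M. Vergne, \emph{The infinitesimal index}, arXiv:1003.3525.
\bibitem[DH]{DH} J. J. Duistermaat and G. J. Heckman, \emph{On the variation in the cohomology of the symplectic form of the reduced phase space}, Invent. Math. 69 (1982).
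\bibitem[EG]{EG} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998).
\bibitem[Fu]{Fu} W. Fulton, \emph{Introduction to toric varieties}, Princeton Univ. Press, 1993.
\bibitem[GGK]{GGK} V. Guillemin, V. Ginzburg and Y. Karshon, \emph{Moment maps, cobordisms, and Hamiltonian group actions}, Amer. Math. Soc., 2002.
\bibitem[GLS]{GLS} V. Guillemin, E. Lerman and S. Sternberg, \emph{On the Kostant multiplicity formula}, J. Geom. Phys. 5 (1988).
\bibitem[GS]{GS} V. Guillemin and S. Sternberg, \emph{Supersymmetry and equivariant de Rham theory}, Springer, 1999.
\bibitem[Ha]{Ha} C. Haase, \emph{Polar decomposition and Brion's theorem}, arXiv:math/0312095.
\bibitem[HT]{HT} S. Halperin and D. Toledo, \emph{Stiefel--Whitney homology classes}, Ann. of Math. 96 (1972).
\bibitem[HK]{HK} M. Harada and Y. Karshon, \emph{Localization for equivariant cohomology with varying polarization}, arXiv:1012.3727.
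\bibitem[HC]{HC} Harish-Chandra, \emph{Differential operators on a semisimple Lie algebra}, Amer. J. Math. 79 (1957).
\bibitem[JK]{JK} L. Jeffrey and F. Kirwan, \emph{Localization for nonabelian group actions}, Topology 34 (1995).
\bibitem[Kn]{Kn} A. Knutson, \emph{The Duistermaat--Heckman formula and Chern--Schwartz--MacPherson classes}, arXiv:2202.01774.
\bibitem[Lo]{Lo} Y. Loizides, \emph{Norm-square localization for Hamiltonian $LG$-spaces}, arXiv:1604.01965.
\bibitem[Me]{Me} E. Meinrenken, \emph{Witten's formulas for intersection pairings on moduli spaces of flat $G$-bundles}, arXiv:math/0312355.
\bibitem[P1]{P1} P.-\'E. Paradan, \emph{Formules de localisation en cohomologie \'equivariante}, Compositio Math. 117 (1999).
\bibitem[P2]{P2} P.-\'E. Paradan, \emph{The moment map and equivariant cohomology with generalized coefficients}, Topology 39 (2000).
\bibitem[PV]{PV} P.-\'E. Paradan and M. Vergne, \emph{Equivariant Chern characters with generalized coefficients}, arXiv:0801.2822.
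\bibitem[Wi]{Wi} E. Witten, \emph{Two dimensional gauge theories revisited}, J. Geom. Phys. 9 (1992).
\bibitem[Wo]{Wo} C. Woodward, \emph{Localization for the norm-square of the moment map and the two-dimensional Yang--Mills integral}, arXiv:math/0404413.
\bibitem[Zi]{Zi} Y. Zimhony, \emph{Commutative control data for smoothly locally trivial stratified spaces}, arXiv:2310.19371.
\end{thebibliography}
\end{document}
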